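\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathrm{KP}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{The universal finite sequence over Kripke--Platek set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Williams constructed, for each computably enumerable extension of $\ZF$, a $\Sigma_1$-definable finite sequence that can be prolonged at will by end-extending any countable model of the theory. We prove the same for every computably enumerable extension of Kripke--Platek set theory with L\'evy--Shoenfield absoluteness. No reflection principle and no elementary end-extension is required, which answers a question of theirs. We then locate the limit of the phenomenon. The theorem holds uniformly for the extensions of a given theory exactly when that theory has $\Sigma_1$ selection, and it fails for $\KP$ itself, as does the Barwise extension theorem. Finally, we show that a countable $\omega$-nonstandard model of $\ZF$ need not end-extend to a model of the end-extensional maximality principle.
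\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out how much set theory is needed for a $\Sigma_1$-definable universal finite sequence. Let $\KP$ be Kripke--Platek set theory with infinity and the full foundation scheme, and let $\KP_0$ be the finitely axiomatizable fragment in which foundation is assumed only for $\Pi_1$ formulas. Let $\LS$ be the \emph{L\'evy--Shoenfield principle}, the single sentence asserting that every true $\Sigma_1$ statement about a natural number is true in $L$. It is a theorem of $\ZF$, and it is trivial under $V=L$.

\begin{main}
Every computably enumerable theory $T$ extending $\KP_0$ has an associated $\Sigma_1$-definable sequence
$$a_0,\ a_1,\ \ldots,\ a_n$$
such that:
\begin{enumerate}
\item The definition yields a finite sequence, provably in $\KP_0$.
\item Transitive models of $T$ have the empty sequence.
\item Let $M$ be a countable model of $T+\LS$ with sequence $s$, and let $t\in M$ be an $M$-finite sequence extending $s$. Then $M$ has an end-extension $N\models T$ whose sequence is $t$. Moreover, all elements of $M$ belong to a single transitive set that is countable in $L^N$.
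\item For a countable $M\models\KP_0+\LS$, the conclusion of (3) holds if and only if $M$ has some end-extension satisfying $T$. This is the case whenever $M$ end-extends a model $W\models T$ containing every ordinal countable in $L^M$.
\end{enumerate}
\end{main}

Hamkins and Williams~\cite{HW22} proved the corresponding theorem when $T$ extends $\ZF$ and $M$ is a model of $\ZF$ having such a submodel $W$. They also gave a version for \emph{suitable} theories \cite[Theorem~7]{HW22}. There $T$ must reflect each finite set of its axioms to cofinally many transitive sets, while $M$ must satisfy absoluteness principles and have a $\Sigma_1$-elementary covering end-extension. They asked whether suitability can be relaxed, and in particular whether reflection can be dropped \cite[Question~8]{HW22}. The main theorem drops both the reflection and the elementary end-extension. It retains only $\LS$, which their proof also uses. It therefore applies to theories such as $\KP+V=L$ and the finitely axiomatizable $\KP_0+V=L$, which are not suitable. Even for $\ZF$, statement (4) replaces a sufficient condition on $M$ by a necessary and sufficient one.

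One would like to remove $\LS$ as well, and so obtain the theorem for all extensions of $\KP$. We prove that this is impossible: $\KP$ has no $\Sigma_1$-definable universal finite sequence (Theorem~\ref{thm:KP}). What the construction needs is a $\Sigma_1$-definable way of selecting witnesses to $\Sigma_1$ statements, and this property is equivalent to the uniform version of the theorem (Theorem~\ref{thm:exact}). Nor can countability be removed, since Enayat~\cite{Ena24} showed that every consistent extension of $\ZF$ has a model of size $\aleph_1$ with no proper end-extension satisfying $\ZF$.

These results descend from Woodin's universal algorithm~\cite{Woo11}, which Blanck and Enayat~\cite{BE17} extended from Peano arithmetic to the countable models of $\mathrm{I}\Sigma_1$. The first set-theoretic version is the universal finite set of Hamkins and Woodin~\cite{HWo17}. Hamkins subsequently treated $\Sigma_k$-elementary end-extensions~\cite{Ham24} and pseudo-countable models~\cite{Ham22}, for extensions of $\ZFC$. We borrow the central device of this line of work, as presented in~\cite{Ham18,HW22}: a process does something upon finding a proof that it will not, provided the proof is smaller than the one used before. The earlier set-theoretic arguments merge two processes, one for $\omega$-standard models and one for the rest. We use a single process, driven by the heights of infinitary proofs.

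Let us fix terminology. A model $N$ is an \emph{end-extension} of a submodel $M$ if $a\in^N b\in M$ implies $a\in M$; we allow $N=M$. It is \emph{covering} if some set of $N$ has every element of $M$ as a member. Among models of $\KP_0$, end-extensions preserve $\Sigma_1$ facts and add no natural numbers. An ordinal of a model is \emph{standard} if its predecessors are really well-ordered. There is never a least nonstandard ordinal, and every standard natural number lies below every nonstandard ordinal.

We use freely that $\KP_0$ proves $\Sigma_1$ collection, $\Delta_1$ separation, $\Sigma_1$ induction and recursion, and the closure of $\Sigma_1$ under bounded quantification. It also has a $\Sigma_1$ satisfaction predicate, and $\Sigma_1$ definitions of the levels $L_\alpha$ and their canonical well-orderings. See \cite{Bar75,Mat01,FLW16}.

\section{A completeness theorem for end-extensions}\label{sec:logic}

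We begin with a deductive system for covering end-extensions. It is a version of the logic used with Barwise's admissible cover \cite[Appendix]{Bar75}; see also \cite{Res87,McK24}. We treat it directly, because we need to keep track of nonstandard heights of proofs.

Fix a computably enumerable theory $T$ extending $\KP_0$, and work in $\KP_0$. Add to the language a constant $c$ and a name $\bar a=\tup{0,a}$ for every set $a$. The \emph{size} of a sentence or first-order proof is the G\"odel number obtained after its distinct names are replaced, in order of appearance, by the members of a fixed list of auxiliary constants. A proof from $T$ is understood to include computations enumerating the axioms that it uses. In any model, the sentences and proofs of standard size are thus the genuine sentences and proofs in the language with names for the elements of that model.

\begin{definition}
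A \emph{derivation} is a set $D$ of \emph{lines} $\tup{\beta,\varphi}$, each consisting of an ordinal \emph{label} and a sentence, such that every line is of one of the following kinds.
\begin{enumerate}
\item[(a)] $\varphi$ is a true atomic or negated atomic sentence about names, or has the form $\bar a\in c$.
\item[(b)] $\varphi$ has a first-order proof of size less than $\beta$ from $T$ together with sentences occurring in $D$ with labels less than $\beta$.
\item[(c)] $\varphi$ is $\forall x\in\bar a\,\psi(x)$ and has size less than $\beta$, and for every $b\in a$ the sentence $\psi(\bar b)$ occurs in $D$ with a label less than $\beta$.
\end{enumerate}
\end{definition}

Being a derivation is a $\Sigma_1$ property, and the union of a set of derivations is a derivation.

\begin{lemma}[Soundness]\label{lem:sound}
Suppose $N\models T$, and in $N$ the derivation $D$ belongs to a transitive set $m$. Interpret $\bar a$ by $a$ and $c$ by $m$. Then every line of $D$ with a standard label is a sentence of standard size that is true in $N$.
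\end{lemma}

\begin{proof}
We use external induction on the label. Lines of kind (a) are true, since every set named in $D$ belongs to $m$. For the other kinds, a natural number of $N$ below a standard ordinal is standard. So a line of kind (b) has a genuine proof from true premises, and a line of kind (c) is a genuine bounded universal sentence with true instances.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Let $M\models\KP_0$ be countable, and let $\theta$ be a sentence of standard size in $M$. Suppose that either
\begin{enumerate}
\item[(i)] $\neg\theta$ occurs in no derivation of $M$, or
\item[(ii)] for some nonstandard ordinal $\lambda$ of $M$, it occurs in no derivation of $M$ with a label less than $\lambda$.
\end{enumerate}
Then $M$ has a countable end-extension $N\models T$ with a set $c$ such that $\theta$ holds and every element of $M$ belongs to $c$.
\end{lemma}

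\begin{proof}
We define a set $U$ of sentences of standard size. In case (i), it consists of those occurring in some derivation of $M$. In case (ii), it consists of those which, for every nonstandard $\beta$, occur in some derivation of $M$ with a label less than $\beta$. Either way $\neg\theta\notin U$, and $U$ contains all sentences of kind (a).

We claim that $U$ is closed under first-order consequence from $T$, and under the rule
\begin{equation}\tag{$*$}
\text{if $\psi(\bar b)\in U$ for every $b\in^M a$, then $\forall x\in\bar a\,\psi(x)$ is in $U$.}
\end{equation}
Consider case (ii). Given a nonstandard $\beta$, choose a nonstandard $\beta'<\beta$. Each premise of the inference occurs in a derivation with a label less than $\beta'$. These derivations can be gathered into a set of $M$, trivially for a first-order inference and by $\Sigma_1$ collection for $(*)$. Add the conclusion to their union, with label $\beta'$. The relevant size is standard, hence less than $\beta'$, so the result is a derivation. In case (i) we gather the derivations in the same way, and give the conclusion an infinite label above all the labels in their union.

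Thus $U+\theta$ is consistent. For $a\in M$, consider the type
$$\{x\in\bar a\}\cup\{x\ne\bar b: b\in^M a\}.$$
Suppose that $\psi(x)$ implies every formula of this type over $U+\theta$. Then $U$ contains $\theta\to\neg\psi(\bar b)$ for all $b\in^M a$, and so by $(*)$ it contains $\forall x\in\bar a\,(\theta\to\neg\psi(x))$. Since $\psi(x)$ also implies $x\in\bar a$, it is inconsistent with $U+\theta$. By the omitting types theorem, $U+\theta$ has a countable model omitting all these types. The names embed $M$ into it as required.
\end{proof}

\section{The universal finite sequence}\label{sec:main}

The process will have to choose among derivations, so we first isolate the means of choosing. Fix a $\Delta_0$ formula $\delta$ such that $\Sat(e,x):\equiv\exists w\,\delta(e,x,w)$ is universal. That is, for each $\Sigma_1$ formula $\varphi$, the theory $\KP_0$ proves
$$\forall n\in\omega\,\forall x\,\bigl(\Sat(\tup{\ulcorner\varphi\urcorner,n},x)\leftrightarrow\varphi(n,x)\bigr).$$
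Tuples of natural numbers are coded by natural numbers.

\begin{definition}
A \emph{selector} for a theory $B\supseteq\KP_0$ is a $\Sigma_1$ formula $\Sel(e,x)$ such that, provably in $B$, for each $e\in\omega$ at most one $x$ satisfies $\Sel(e,x)$, and any such $x$ satisfies $\Sat(e,x)$. We say that $x$ is \emph{selected at the index} $e$. The selector is \emph{total} in a model if something is selected there at every index $e$ for which $\exists x\,\Sat(e,x)$. A theory has \emph{$\Sigma_1$ selection} if it has a selector that it proves to be total.
\end{definition}

The \emph{constructible selector} selects the first coordinate of the $<_L$-least constructible pair $\tup{x,w}$ with $\delta(e,x,w)$. It is a selector for $\KP_0$, and it is total in every model of $\KP_0+\LS$.

\begin{lemma}\label{lem:countable}
Suppose that a selector for $B$ is total in $M\models B$, and let $\eta$ be a $\Delta_0$ formula. Then in $M$, whenever $n\in\omega$ and $\exists y\,\eta(n,y)$, some countable transitive set contains such a $y$.
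\end{lemma}

\begin{proof}
Work in $M$. Select a transitive set $w\supseteq\omega$ containing a witness. List formulas $\chi_j(v_0,\dots,v_j)$ so that each formula $\chi(v,v_0,\dots,v_l)$ appears as $\chi(v_j,v_0,\dots,v_l)$ for some $j>l$. Successively select $x_j\in w$ so that $w\models\chi_j(x_0,\dots,x_j)$, if any element of $w$ would do.

The requirement on $x_j$ is a $\Sigma_1$ property of $x_j$ and of the number coding $j$ and the indices at which $w,x_0,\dots,x_{j-1}$ were selected. The indices are therefore given by a primitive recursion. By $\Sigma_1$ induction every $x_j$ exists, and by collection the sequence is a set. Its range is an elementary substructure of $w$, and includes $\omega$ because each natural number is definable in $w$. The transitive collapse of this range is as desired.
\end{proof}

\begin{proof}[Proof of the main theorem]
For later use, we argue with any selector for a theory $B$ with $\KP_0\subseteq B\subseteq T$. The main theorem is the case of $B=\KP_0$ and the constructible selector.

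\medskip\noindent\textbf{The process.}
For $g,n\in\omega$, let $z^g_n$ be the object selected at the index $\tup{g,\tup{g,n}}$, if there is one. Let $\theta(g,n,u,c)$ assert:
\begin{quote}
$z^g_n$ exists and is a quintuple with first entry $u$ and fourth entry $c$, and $z^g_{n+1}$ does not exist.
\end{quote}
Let $P(\tup{g,n},z)$ be a $\Sigma_1$ formula saying that $z=\tup{u,\lambda,D,m,f}$, where
\begin{enumerate}
\item[(P1)] $u$ is a finite sequence, and $D$ is a derivation containing the line
$$\tup{\lambda,\ \neg\theta(\bar g,\bar n,\bar u,c)};$$
\item[(P2)] if $n>0$, then $z^g_{n-1}$ exists and $\lambda$ is less than its second entry;
\item[(P3)] $m$ is transitive, $D\in m$, and $f:\omega\to m$ is onto.
\end{enumerate}
Now fix $g=\ulcorner P\urcorner$. Then $z^g_n$ is the selected solution of $P(\tup{g,n},z)$. When it exists, we say that \emph{stage $n$ occurs} and write $z^g_n=\tup{u_n,\lambda_n,D_n,m_n,f_n}$. The universal sequence is the concatenation of the blocks $u_0,u_1,\dots$.

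Argue in $B$. By (P2) and $\Sigma_1$ induction, the stages that occur form an initial segment of $\omega$, and their labels $\lambda_n$ decrease. If every stage occurred, collection would give an infinite descending sequence of ordinals. So by $\Pi_1$ foundation there is a first stage that does not occur. The blocks before it form a set, and their concatenation is a finite sequence. To verify that $a$ is its $j$th entry, it suffices to exhibit enough initial stages, so the definition is $\Sigma_1$. This proves (1).

\medskip\noindent\textbf{The labels are nonstandard.}
Let $N\models T$, and suppose that $n$ is the last stage occurring in $N$. Then $\theta(g,n,u_n,m_n)$ is true in $N$. So the line $\tup{\lambda_n,\neg\theta(\bar g,\bar n,\bar u_n,c)}$ of $D_n$ is false when $c$ is interpreted by $m_n$. By Lemma~\ref{lem:sound}, the label $\lambda_n$ is nonstandard, and hence so are the earlier, larger labels. This proves (2).

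Stages persist to end-extensions satisfying $B$, with the same data. Hence the labels are nonstandard in every model of $B$ that has an end-extension satisfying $T$.

\medskip\noindent\textbf{The extension property.}
Let $M\models B$ be countable. Assume that the selector is total in $M$ and that the labels of all stages of $M$ are nonstandard. Let $n$ be the first stage not occurring in $M$, and write $t=s^\frown u$.

We claim that no derivation of $M$ has a line $\tup{\lambda,\neg\theta(\bar g,\bar n,\bar u,c)}$ with $\lambda$ satisfying (P2). Otherwise the $\Sigma_1$ statement that some triple satisfies (P1) and (P2) is true in $M$. Its only parameter is the number $\tup{g,n}$. By Lemma~\ref{lem:countable}, some such triple lies in a countable transitive set, and so $P(\tup{g,n},z)$ has a solution. By totality stage $n$ occurs, a contradiction.

If $n=0$, the claim is hypothesis (i) of Lemma~\ref{lem:complete} for $\theta(\bar g,\bar n,\bar u,c)$. If $n>0$, it is hypothesis (ii), with the nonstandard ordinal $\lambda_{n-1}$. We obtain an end-extension $N\models T$ and a set $c$ covering $M$ such that $N\models\theta(g,n,u,c)$. The stages below $n$ are the same in $N$ as in $M$. Stage $n$ is the last in $N$, and it has $u_n=u$ and $m_n=c$. So the sequence of $N$ is $t$, and $f_n$ enumerates a transitive set covering $M$. For the constructible selector, $f_n\in L^N$. This proves (3) and the equivalence in (4).

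\medskip\noindent\textbf{Submodels.}
Finally, let $M$ and $W$ be as in (4), and suppose that stage $n$ occurs in $M$. By $\LS$, this $\Sigma_1$ fact has a witness in some $L_\gamma$. By Lemma~\ref{lem:countable} we may take $\gamma$ countable, and by another application of $\LS$ we may take it countable in $L^M$. Then $\gamma\in W$, so stage $n$ occurs in $W$, necessarily with the same data. Since $W\models T$, its label is nonstandard. The proof of the extension property therefore applies to $M$.
\end{proof}

\section{The exact hypothesis, and further applications}

The construction is uniform in the theory $T$, and it tolerates a natural-number parameter in the axioms. In this form it has a converse. Let $T_i(v)$ be the $i$th computably enumerable set of formulas in one free variable.

\begin{definition}
A \emph{uniform universal finite sequence} over a theory $S$ is a $\Sigma_1$ formula which, provably in $S$, defines the entries of a finite sequence $s_{i,r}$ for all $i,r\in\omega$, and which has the following property. Suppose that $i$ is standard, $M$ is a countable model of $S+T_i(r)$ with $r\in\omega^M$, and $t\in M$ is an $M$-finite sequence extending $s_{i,r}^M$. Then $M$ has an end-extension satisfying $S+T_i(r)$ in which $s_{i,r}=t$.
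\end{definition}

\begin{theorem}\label{thm:exact}
For a computably enumerable theory $S\supseteq\KP_0$, the following are equivalent.
\begin{enumerate}
\item $S$ has $\Sigma_1$ selection.
\item There is a uniform universal finite sequence over $S$.
\end{enumerate}
When they hold, the sequence can be chosen to be empty in the transitive models of $S+T_i(r)$, and the end-extensions to cover $M$ by a countable transitive set.
\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ Run the construction of Section~\ref{sec:main} with $B=S$, a provably total selector, and $T=S+T_i(\bar r)$. The numbers $i$ and $r$ are carried in the indices alongside $g$. The proof of finiteness uses nothing about $i$ or $r$. When $i$ is standard, Lemmas~\ref{lem:sound} and~\ref{lem:complete} are unaffected by the presence of the name $\bar r$ in the axioms. The rest of the proof then applies, and gives the additional properties too.

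$(2\Rightarrow1)$ Call a pair $\tup{x,w}$ \emph{good for $e$} if $\delta(e,x,w)$. By the recursion theorem, choose $i$ so that $T_i(v)$ consists of the one formula
$$\text{``no entry of $s_{i,v}$ is good for $v$.''}$$
Suppose that a countable model $M\models S$ has a pair that is good for some $e\in\omega^M$, although no entry of $s_{i,e}$ is. Then $M\models T_i(e)$. By (2), we may append that pair to $s_{i,e}$ in an end-extension satisfying $T_i(e)$. This is absurd, since the pair remains good.

So $S$ proves that if any pair is good for $e$, then some entry of $s_{i,e}$ is good for $e$. Select the first coordinate of the first such entry. Since goodness is $\Delta_0$, this is a $\Sigma_1$ definition, and it is a provably total selector.
\end{proof}

The hypothesis $\LS$ is easily met. We recall the classical tree argument in order to record how little it needs. Case (c) below is the kind of end-extension required of a suitable theory in~\cite{HW22}.

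\begin{proposition}
A model $M\models\KP_0$ satisfies $\LS$ in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ satisfies $\Sigma_1$ separation.
\item[(b)] In $M$, every set belongs to an admissible set.
\item[(c)] $M$ has a $\Sigma_1$-elementary covering end-extension satisfying $\KP_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $M$. Write the given true $\Sigma_1$ statement as a sentence $\sigma$, and let $w$ be a transitive model of $\sigma$ of rank less than $\alpha$. List the sentences $\chi_j$ in new constants $d_0,d_1,\dots$ so that $\chi_j$ mentions only $d_i$ with $i<j$. Let $H$ consist of $\sigma$, extensionality, and the Henkin axioms $\chi_j\to\psi(d_j)$ for $\chi_j=\exists x\,\psi(x)$.

Form a tree in $L$ as follows. A node of length $l$ assigns truth values to $\chi_0,\dots,\chi_{l-1}$, consistently with $H$, and ordinals below $\alpha$ to $d_0,\dots,d_{l-1}$. The ordinals must increase along memberships declared true and agree along equalities declared true. A branch gives an extensional model of $\sigma$ with a rank function, and hence a transitive model of $\sigma$.

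Interpreting finitely many constants in $w$, in accordance with their Henkin axioms, produces a nonempty subtree with no terminal nodes. So the transfinite process of deleting terminal nodes, which is absolute to $L$, never exhausts the tree. If this process stabilizes, the $<_L$-leftmost branch of what remains gives a witness for $\sigma$ in $L$.

In case (a), the deleted nodes form a set, and collection bounds their stages. In case (b), the process stabilizes by the height of any admissible set containing the tree, by collection in that set. In case (c), every node deleted in the extension is deleted at a stage in $M$. So the process stabilizes in the extension, and this $\Sigma_1$ fact is true in $M$.
\end{proof}

The method also works higher in the L\'evy hierarchy. Hamkins \cite[Theorem~8]{Ham24} obtained a $\Sigma_{k+1}$-definable universal sequence of ordinals for extensions of $\ZFC$. Under $V=L$, a fragment of set theory at the same level of complexity suffices.

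\begin{theorem}
Let $k\ge1$, and let $T$ be a computably enumerable extension of $\KP_0+V=L$ that includes $\Sigma_{k+1}$ collection and $\Pi_{k+1}$ foundation. There is a $\Sigma_{k+1}$-definable sequence, provably finite in $T$ and empty in its transitive models, with the following property. Any finite extension of the sequence in a countable model of $T$ is realized in a covering $\Sigma_k$-elementary end-extension satisfying $T$.
\end{theorem}

\begin{proof}
Add a predicate $A$ for $\Sigma_k$ satisfaction, and add its definition to $T$. The assumed collection closes $\Sigma_{k+1}$ and $\Pi_{k+1}$ under bounded quantification and yields $\Delta_{k+1}$ separation. So the $\Sigma_1$ formulas of the expanded language are equivalent to $\Sigma_{k+1}$ formulas, and $\KP_0$ holds in that language. Taking $<_L$-least witnesses gives a total selector.

Repeat Sections~\ref{sec:logic} and~\ref{sec:main} with $B=T$, counting the true sentences $A(\bar a)$ and $\neg A(\bar a)$ among the lines of kind (a). Omit the enumeration $f$ from (P3), so that Lemma~\ref{lem:countable} is not needed. The resulting covering end-extension agrees with the original model on $A$, and so is $\Sigma_k$-elementary.
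\end{proof}

\section{There is no universal finite sequence for $\KP$}

Theorem~\ref{thm:exact} concerns all extensions of a theory at once, and leaves open the possibility of a special construction for $\KP$ alone. We now rule this out.

\begin{theorem}\label{thm:KP}
There are a countable model $M\models\KP$ and a real $x\in M$ such that, in every end-extension $N\models\KP$ of $M$:
\begin{enumerate}
\item $x$ is not constructible;
\item $x$ is not an entry of any $\Sigma_1$-definable sequence whose entries are provably unique in $\KP$.
\end{enumerate}
In particular, $\KP$ has no $\Sigma_1$-definable universal finite sequence.
\end{theorem}

By (1), the Barwise extension theorem~\cite{Bar71}, that countable models of $\ZF$ end-extend to models of $\ZF+V=L$, also fails with $\KP$ in place of $\ZF$.

We shall use infinitary propositional logic, formalized in $\KP$. Sentences are built from literals by conjunctions $\bigwedge X$ and disjunctions $\bigvee X$ of arbitrary sets, and negation is defined by De Morgan's laws. The \emph{provable} finite sets $\Gamma$ of sentences, read disjunctively, are generated by Tait's rules~\cite{Tai68}. Namely, $\Gamma$ is provable if
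\begin{itemize}
\item it contains a literal and its negation; or
\item it contains some $\bigvee X$, and $\Gamma\cup\{\varphi\}$ is provable for some $\varphi\in X$; or
\item it contains some $\bigwedge X$, and $\Gamma\cup\{\varphi\}$ is provable for all $\varphi\in X$.
\end{itemize}
Only subformulas of $\Gamma$ are relevant to its provability, which is thus determined by a $\Sigma_1$ recursion whose stages are subsets of a set computed from $\Gamma$. So provability is $\Sigma_1$ and absolute to $L$, and by collection it is closed under the rules. Soundness and the admissibility of cut follow by the usual inductions on stages and on the cut formula, which full foundation permits.

Write $\varphi\le\psi$ if $\{\neg\varphi,\psi\}$ is provable. Modulo equivalence, this $\Sigma_1$ preorder is a Boolean algebra in which $\bigwedge$ and $\bigvee$ are infima and suprema. A sentence is \emph{refutable} if it is zero in this algebra.

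The first lemma is a form of Gandy's basis theorem, and its proof is a form of Gandy forcing; see \cite{Sac90} for the classical setting. We give the argument because we need it for ill-founded models.

\begin{lemma}\label{lem:gandy}
Let $N\models\KP$ be countable, and let $\Phi\in N$ be a sentence that is not refutable in $N$. Then $N$ has an end-extension satisfying $\KP$ that contains a valuation making $\Phi$ true.
\end{lemma}

\begin{proof}
Work in $N$. A \emph{forcing name} is a set of pairs $\tup{\sigma,\varphi}$, where $\sigma$ is a forcing name and $\varphi$ a sentence. The usual recursion for Boolean-valued models is a $\Sigma_1$ recursion, and it assigns a sentence $\bv{\eta}$ to each $\Delta_0$ assertion $\eta$ about forcing names.

A \emph{condition} is a class of sentences, $\Sigma_1$-definable with parameters, which is a proper filter closed under conjunctions of its subsets. Larger conditions are stronger. Using $\Sigma_1$ satisfaction, we may regard the conditions as a definable class. If $\Gamma$ is a $\Sigma_1$ class, then the sentences lying above $\bigwedge X$ for some set $X\subseteq\Gamma$ form a $\Sigma_1$ filter, closed under set conjunctions by collection. Hence either $\Gamma$ is included in a condition, or some subset of $\Gamma$ has refutable conjunction. In particular, $\Phi$ belongs to a condition, and a condition not containing $\varphi$ can be strengthened to contain $\neg\varphi$.

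Externally, choose an increasing sequence of conditions containing $\Phi$ and meeting every definable dense class. Its union $H$ is an ultrafilter. If $\bigvee X\in H$, then $H$ contains a member of $X$. Indeed, a condition containing $\bigvee X$ cannot contain $\neg\varphi$ for all $\varphi\in X$, so it can be strengthened to contain one such $\varphi$.

Let $N[H]$ be the structure of forcing names modulo $H$. By the property just proved, a $\Delta_0$ assertion $\eta$ holds in $N[H]$ exactly when $\bv{\eta}\in H$. Likewise, every element of the set named by $\tau$ is named by a member of $\operatorname{dom}\tau$, and the check names make $N[H]$ an end-extension of $N$. Put $p\Vdash\eta$ if $\bv{\eta}\in p$, and extend to all formulas by the usual clauses. Forcing is definable for each formula, and the truth lemma follows by the usual induction. The usual names verify extensionality, pairing, union, infinity and $\Delta_0$ separation.

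For foundation, suppose $p\Vdash\exists x\,\chi(x)$. Take $\tau$ of least rank such that some $q\supseteq p$ forces $\chi(\tau)$. No strengthening of $q$ forces $\chi(\sigma)$ for any $\sigma\in\operatorname{dom}\tau$. So $q$ forces that $\tau$ is an $\in$-minimal instance.

For collection, suppose $p\Vdash\forall x\in\tau\,\exists y\,\eta(x,y)$, with $\eta$ bounded. Given $\tup{\sigma,\varphi}\in\tau$, consider the $\Sigma_1$ class
$$p\cup\{\varphi\}\cup\{\neg\bv{\eta(\sigma,\rho)}:\rho\text{ a forcing name}\}.$$
No condition includes it, since such a condition would force that $\sigma\in\tau$ has no witness. So there is a set $Y$ of forcing names with
$$\neg\varphi\vee\bigvee_{\rho\in Y}\bv{\eta(\sigma,\rho)}\ \in\ p.$$
This requirement on $Y$ is $\Sigma_1$. By collection in $N$, one set $Y$ serves for all members of $\tau$. Then $p$ forces that $Y\times\{\top\}$ contains the required witnesses.

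Finally, consider the name $\{\tup{\check\psi,\psi}\}_\psi$, where $\psi$ ranges over the subformulas of $\Phi$ and their negations. It denotes a set that contains $\Phi$ and obeys the recursive truth conditions. Its atoms give the desired valuation.
\end{proof}

\begin{lemma}\label{lem:constructible}
Suppose that $\psi(j,x)$ is $\Sigma_1$, and $\KP$ proves that for each $j\in\omega$ it has at most one solution $x$. Then in any model of $\KP$, a real satisfying $\psi(j,x)$ for some $j\in\omega$ is constructible.
\end{lemma}

\begin{proof}
It suffices to work in a countable model $N$. Let $w\supseteq\omega$ be a transitive set containing $x$ and a witness for $\psi(j,x)$, and let $\alpha$ exceed its rank. For $n\in\omega$ and $i<2$, let $\sigma_{n,i}$ be the $\Sigma_1$ sentence
$$\exists y\,\bigl(\psi(j,y)\wedge(n\in y\leftrightarrow i=1)\bigr),$$
with the natural numbers replaced by their definitions. Let $\Phi_{n,i}$ be the propositional sentence saying that its atoms code
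\begin{itemize}
\item an extensional relation $E$ on $\omega$ with $\tup{\omega,E}\models\sigma_{n,i}$, and
\item a function from $\omega$ to $\alpha$ that is strictly increasing along $E$.
\end{itemize}
The map $\tup{n,i}\mapsto\Phi_{n,i}$ belongs to $L^N$. In a model of $\KP$, a valuation satisfying $\Phi_{n,i}$ gives a transitive model of $\sigma_{n,i}$, by collapsing $E$ along the rank function.

Identify $x$ with its characteristic function. If $i=x(n)$, then $w\models\sigma_{n,i}$. So $\Phi_{n,i}$ is satisfied in a set-forcing extension of $N$ making $w$ countable, and by soundness it is not refutable. If $i\ne x(n)$, then $\Phi_{n,i}$ is refutable. For otherwise Lemma~\ref{lem:gandy} gives an end-extension satisfying $\KP$ in which $\psi(j,\cdot)$ has a solution other than $x$.

Thus $x=\{n:\Phi_{n,0}\text{ is refutable}\}$ and $\omega\setminus x=\{n:\Phi_{n,1}\text{ is refutable}\}$. Refutability is $\Sigma_1$ and absolute to $L$, so $x\in L^N$ by $\Delta_1$ separation in $L^N$.
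\end{proof}

The last lemma combines a diagonal argument with Ville's truncation argument (see \cite{Bar75}).

\begin{lemma}\label{lem:admissible}
$\KP$ proves that if a constructible real codes an $\omega$-model of $\KP$, then there is a transitive model of $\KP$.
\end{lemma}

\begin{proof}
Let $X\in L$ be such a model, with domain $\omega$. Call an ordinal $\beta$ \emph{represented} if it is isomorphic to the set of predecessors of an ordinal $j(\beta)$ of $X$. In that case $j(\beta)$ is unique, and by induction $L_\beta$ is isomorphic to $L^X_{j(\beta)}$.

If all ordinals were represented, then every constructible real would be coded by an element of $X$. But the real $\{k:X\models j(k)\notin k\}$ is constructible, and by diagonalization it is not so coded. Let $\alpha$ be the least unrepresented ordinal. It is a limit ordinal above $\omega$. The set $j[\alpha]$ is an initial segment of the ordinals of $X$, and $X$ has no least ordinal outside it. Identify $L_\alpha$ with the corresponding transitive part of $X$.

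Only $\Delta_0$ collection in $L_\alpha$ needs checking. Suppose $L_\alpha\models\forall u\in a\,\exists y\,\eta(u,y)$. By collection and foundation in $X$, there is a least ordinal $\gamma$ of $X$ such that $L_\gamma^X$ contains witnesses for all $u\in a$. Every ordinal of $X$ outside $j[\alpha]$ has this property, and there is no least one. So $\gamma\in j[\alpha]$, and $L_\gamma^X$ is the required set in $L_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Let $\Phi$ be the natural propositional sentence saying that its atoms code an $\omega$-model of $\KP$ with domain $\omega$. It is absolute to end-extensions. Put
$$U=\KP+\text{``$\Phi$ is not refutable.''}$$
Since $\omega$-models of $\KP$ exist, soundness shows that $U$ holds in every transitive model of $\KP$. So $U$ is consistent, and by G\"odel's second incompleteness theorem there is a countable model $M_0\models U+\neg\Con(U)$. By Lemma~\ref{lem:gandy}, it has a countable end-extension $M\models\KP$ with a real $x$ that codes, in the sense of $M$, an $\omega$-model of $\KP$.

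Let $N\models\KP$ end-extend $M$, and suppose that $x\in L^N$. By Lemma~\ref{lem:admissible}, $N$ has a transitive model $A$ of $\KP$. A refutation of $\Phi$ in $A$ would be a refutation in $N$, where $x$ satisfies $\Phi$. So $N$ believes that $A\models U$, and hence $N\models\Con(U)$. This is impossible, since $N$ has the same natural numbers as $M_0$. We have proved (1), and (2) follows by Lemma~\ref{lem:constructible}.
\end{proof}

We have not characterized the individual theories that have a universal finite sequence. Also, the obstruction just found concerns reals, so it does not settle the following.

\begin{question}
Does $\KP$ have a $\Sigma_1$-definable universal finite sequence of natural numbers?
\end{question}

\section{The end-extensional maximality principle}

Regard the countable models of $T$ as a Kripke model under end-extension. A model satisfies the \emph{maximality principle} if every sentence that is possibly necessary there is already true. In particular, such a model satisfies every $\Sigma_1$ sentence that holds in one of its end-extensions. Hamkins and Williams asked whether every countable $\omega$-nonstandard model of $\ZF$ has an end-extension satisfying this principle \cite[Question~17]{HW22}. The lemmas of Section~\ref{sec:logic} give a negative answer. The fixed point that we use is modeled on Guaspari's partially conservative sentences~\cite{Gua79}.

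\begin{theorem}
Every consistent computably enumerable theory $T\supseteq\KP_0$ has a countable $\omega$-nonstandard model with no end-extension satisfying $T$ and the maximality principle.
\end{theorem}

\begin{proof}
Let $\pi=\forall x\,R(x)$ be an arithmetic sentence with $R$ bounded. By the fixed-point lemma, we can compute from $\pi$ a $\Sigma_1$ sentence $\sigma_\pi$ asserting:
\begin{quote}
for some $k\in\omega$, we have $R(x)$ for all $x<k$, and $\neg\sigma_\pi$ occurs in a derivation with a label less than $k$.
\end{quote}
Let $N\models T$ be countable and $\omega$-nonstandard, and suppose that it satisfies the maximality principle. We claim that $N\models\sigma_\pi$ if and only if $\pi$ is true.

If $N\models\sigma_\pi$, then the number $k$ is nonstandard by Lemma~\ref{lem:sound}, and so $\pi$ is true. Conversely, suppose that $\pi$ is true but $N\models\neg\sigma_\pi$. By overspill, there is a nonstandard $k$ with $R(x)$ for all $x<k$. No derivation of $N$ can then contain $\neg\sigma_\pi$ with a label less than $k$. By Lemma~\ref{lem:complete}, $\sigma_\pi$ holds in an end-extension satisfying $T$, contrary to the maximality principle.

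Thus the $\Sigma_1$ theory of $N$ computes $0'$. By $\Sigma_1$ induction, that theory is coded by a nonstandard natural number of $N$.

On the other hand, by the low basis theorem~\cite{JS72}, $T$ has a countable $\omega$-nonstandard model $M$ whose elementary diagram is low. Every set coded by a natural number of $M$ is computable from this diagram, and so does not compute $0'$. An end-extension of $M$ has the same natural numbers, and therefore cannot satisfy the maximality principle.
\end{proof}

\begin{thebibliography}{HWo17}

\bibitem[Bar71]{Bar71}
J. Barwise. Infinitary methods in the model theory of set theory. In \emph{Logic Colloquium '69}, pages 53--66. North-Holland, 1971.

\bibitem[Bar75]{Bar75}
J. Barwise. \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem[BE17]{BE17}
R. Blanck and A. Enayat. Marginalia on a theorem of Woodin. \emph{J. Symb. Log.}, 82(1):359--374, 2017.

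\bibitem[Ena24]{Ena24}
A. Enayat. Models of set theory: extensions and dead-ends. arXiv:2406.14790.

\bibitem[FLW16]{FLW16}
S.-D. Friedman, W. Li, and T. L. Wong. Fragments of Kripke--Platek set theory and the metamathematics of $\alpha$-recursion theory. \emph{Arch. Math. Logic}, 55:899--924, 2016.

\bibitem[Gua79]{Gua79}
D. Guaspari. Partially conservative extensions of arithmetic. \emph{Trans. Amer. Math. Soc.}, 254:47--68, 1979.

\bibitem[Ham18]{Ham18}
J. D. Hamkins. The modal logic of arithmetic potentialism and the universal algorithm. arXiv:1801.04599.

\bibitem[Ham22]{Ham22}
J. D. Hamkins. Pseudo-countable models. arXiv:2210.04838.

\bibitem[Ham24]{Ham24}
J. D. Hamkins. Every countable model of arithmetic or set theory has a pointwise-definable end extension. \emph{Kriterion}, 2024. arXiv:2209.12578.

\bibitem[HW22]{HW22}
J. D. Hamkins and K. J. Williams. The $\Sigma_1$-definable universal finite sequence. \emph{J. Symb. Log.}, 87(2):783--801, 2022. arXiv:1909.09100.

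\bibitem[HWo17]{HWo17}
J. D. Hamkins and W. H. Woodin. The universal finite set. arXiv:1711.07952.

\bibitem[JS72]{JS72}
C. G. Jockusch and R. I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem[Mat01]{Mat01}
A. R. D. Mathias. The strength of Mac Lane set theory. \emph{Ann. Pure Appl. Logic}, 110:107--234, 2001.

\bibitem[McK24]{McK24}
Z. McKenzie. Partially-elementary end extensions of countable models of set theory. arXiv:2406.18341.

\bibitem[Res87]{Res87}
J.-P. Ressayre. Mod\`eles non standard et sous-syst\`emes remarquables de ZF. In \emph{Mod\`eles non standard en arithm\'etique et th\'eorie des ensembles}. Publ. Math. Univ. Paris VII, 1987.

\bibitem[Sac90]{Sac90}
G. E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem[Tai68]{Tai68}
W. W. Tait. Normal derivability in classical logic. In \emph{The Syntax and Semantics of Infinitary Languages}, Lecture Notes in Math. 72, pages 204--236. Springer, 1968.

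\bibitem[Woo11]{Woo11}
W. H. Woodin. A potential subtlety concerning the distinction between determinism and nondeterminism. In \emph{Infinity}, pages 119--129. Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
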